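\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}

\title{The spectral norm of random lifts of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite simple graph of maximal degree $\Delta$, and let $X$ be the centered adjacency matrix of a uniformly random $k$-lift of $G$. We prove that
$$
\E\|X\|\asymp\sqrt\Delta+\max_{m\ge1}\ \min_{|I|\le k^m}\ \max_{F\subseteq G-I,\ |F|\le m}\rho(F),
$$
where $I$ is a set of vertices, $F$ is a set of edges, $\rho$ is the spectral radius, and the constants depend on neither $G$ nor $k$. This solves a problem of Bandeira; the case $k=2$ is due to Lata{\l}a. In particular, if $G$ has $n$ vertices, the new eigenvalues are of order at most $\sqrt\Delta+\sqrt{\log n/\log k}$. We also show that the same formula describes the supremum of the new eigenvalues over an infinite tower of random lifts. The proof combines the block decomposition of Lata{\l}a, van Handel and Youssef with an analysis of the small subgraphs of a random lift.
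\end{abstract}

\maketitle

\section{Introduction and main results}

Random lifts \cite{AL} are a basic way to produce large random graphs with prescribed local structure. Let $G=(V,E)$ be a simple graph with $V=[n]$ and maximal degree $\Delta\ge1$, and let $k\ge2$. Attach to the edges $uv$, $u<v$, independent uniform $k\times k$ permutation matrices $P_{uv}$, and put $P_{vu}=P_{uv}^T$. The \emph{random $k$-lift} $\tilde G$ is the graph on $V\times[k]$ whose adjacency matrix has the blocks $1_{uv\in E}P_{uv}$. It inherits the $n$ eigenvalues of $G$, and its other eigenvalues are called \emph{new}. The largest modulus of a new eigenvalue is the operator norm of the centered adjacency matrix
$$
X=\big(1_{uv\in E}(P_{uv}-J/k)\big)_{u,v\in V},
$$
where $J$ is the matrix of ones.

When $G$ is fixed and $k\to\infty$, this norm is well understood. A line of work that includes \cite{Fri,LP,LSV,AG} led to the theorem of Bordenave and Collins \cite{BC} that $\|X\|$ is asymptotically at most the spectral radius of the universal cover of $G$, which is of order $\sqrt\Delta$. In constructions of expanders \cite{BL,ACKM,MOP}, however, it is the base graph that is large. In that regime $\|X\|$ can be much greater than $\sqrt\Delta$, and it depends on the structure of $G$.

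Bandeira \cite[Open Problem 4.5]{Ban} asked for a tight bound on $\E\|X\|$ for general $G$ and $k$. Oliveira \cite{Oli} had obtained a bound of order $\sqrt{\Delta\log(nk)}$ by matrix concentration. Using the moment comparison of \cite{BvH}, Bandeira and Ding \cite{BD} improved this to
\begin{equation}\label{eq:bd}
\E\|X\|\le2(1+\varepsilon)\sqrt\Delta+C_\varepsilon\sqrt{\log(nk)}.
\end{equation}
This is accurate when $\Delta\gtrsim\log(nk)$. Outside that range it has two defects: it ignores the structure of $G$, and it gets worse as $k$ grows, whereas \cite{BC} suggests that large $k$ should help. For $k=2$ the problem concerns a matrix of independent signs, and Lata{\l}a \cite{Lat} determined the order of $\E\|X\|$ for every graph. To our knowledge, no such result was available uniformly in $k$.

We identify a set of edges $F$ with the graph it spans. We write $|F|$ for its number of edges and $\rho(F)$ for the norm of its adjacency matrix. Define
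$$
\rho_G(m):=\max_{F\subseteq E,\ |F|\le m}\rho(F),\qquad
\Lambda_k(G):=\max_{m\in\mathbb N}\ \min_{I\subseteq V,\ |I|\le k^m}\rho_{G-I}(m),
$$
where $G-I$ is obtained from $G$ by deleting the vertices in $I$. Our main result determines the order of $\E\|X\|$ in all cases.

\begin{thm}\label{thm:main}
For every graph $G$ and every $k\ge2$,
$$
\E\|X\|\asymp\sqrt\Delta+\Lambda_k(G),
$$
with universal constants.
\end{thm}

In particular, we find the best possible bound in terms of $n,\Delta,k$ alone.

\begin{cor}\label{cor:ext}
For $1\le\Delta<n$ and $k\ge2$, the maximum of $\E\|X\|$ over all graphs with $n$ vertices and degrees at most $\Delta$ is of order
$$
\sqrt\Delta+\min\Bigg(\Delta,\sqrt{\frac{\log n}{\log k}}\Bigg).
$$
\end{cor}

Thus $\E\|X\|\asymp\sqrt\Delta$ for every base graph as soon as $k\ge n^{1/\Delta}$.

\begin{rem}
We do not obtain sharp numerical constants, so \eqref{eq:bd} remains more precise when $\Delta\gg\log(nk)$. Nor do we treat weighted graphs or multigraphs.
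\end{rem}

\subsection{Probabilistic interpretation}

The quantity $\Lambda_k(G)$ has a simple meaning. A subgraph $F$ with $m$ edges is copied into the sheet $V\times\{1\}$ with probability $k^{-m}$, and such a copy tends to create a new eigenvalue of order $\rho(F)$. If $G$ contains about $k^m$ disjoint subgraphs of this kind, one of them is likely to be copied. The minimum over $I$ tests whether there are that many. Theorem \ref{thm:main} says that no other mechanism pushes the norm beyond the order $\sqrt\Delta$. The same mechanism accounts for all moments.

\begin{cor}\label{cor:mom}
For every $G$, $k\ge2$ and $q\ge1$,
$$
(\E\|X\|^q)^{1/q}\asymp\sqrt\Delta+\Lambda_k(G)+\rho_G(q/\log k).
$$
\end{cor}

\subsection{Iterated lifts}

Fix integers $k_1,k_2,\ldots\ge2$. Let $G_0=G$, and given $G_0,\ldots,G_{j-1}$ let $G_j$ be a random $k_j$-lift of $G_{j-1}$. Denote by $X_j$ the centered adjacency matrix of this step, and put
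$$
Y:=\sup_{j\ge1}\|X_j\|.
$$
The bounds of \cite{Oli,BD} grow with the height of the tower, and the bound of \cite{ACKM} for lifts of expanders loses a constant factor at each step. We show that the whole tower is, up to a constant, no worse than its first step.

\begin{thm}\label{thm:tower}
For every $G$ and every sequence $(k_j)$, we have $\E Y\asymp\sqrt\Delta+\Lambda_{k_1}(G)$. Moreover, for a universal constant $C$ and all integers $m\ge0$,
$$
\Prob\big[Y>C\big(\sqrt\Delta+\Lambda_{k_1}(G)+\rho_G(m)\big)\big]\le k_1^{-m}.
$$
\end{thm}

For example, take $G=K_{d+1}$, all $k_j=2$, and $m=d$. Then with probability at least $1-2^{-d}$, all nontrivial eigenvalues of \emph{all} the graphs $G_j$ are $O(\sqrt d)$. Bilu and Linial \cite{BL} obtained $O(\sqrt{d\log^3d})$ for suitably selected towers, and optimal bipartite towers exist by \cite{MSS}. Theorem \ref{thm:tower} shows that no selection is needed to reach the optimal order.

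\subsection{Main ideas of the proof}

We follow the strategy by which Lata{\l}a, van Handel and Youssef \cite{LvHY} determined the norm of a Gaussian matrix with arbitrary variances. They order the indices by alternately selecting those that are individually worst and those that are strongly coupled to the indices already selected. The matrix then becomes nearly block-diagonal, with blocks of doubly exponential size, and on each block a dimension-dependent bound loses nothing. This idea was adapted to random signs in \cite{LS,Lat}. We apply it to the base graph at the scales $k^{4^j\Delta}$. It reduces Theorem \ref{thm:main} to the estimate
\begin{equation}\label{eq:goal}
\E\|X\|\lesssim\sqrt\Delta+\rho_G(\log n/\log k).
\end{equation}

To prove \eqref{eq:goal}, we first compare $X$ with the adjacency matrix of $\tilde G$ carrying independent signs on its edges. By Lata{\l}a's theorem, the norm of that matrix is governed by the subgraphs of $\tilde G$ with $\log(nk)$ edges. The main new step, Proposition \ref{prop:local}, shows that these are no worse than the subgraphs of $G$ with $\log k$ times fewer edges.

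Each cycle in a subgraph of $\tilde G$ costs a factor of about $1/k$. A direct union bound nonetheless fails, as each vertex can be chosen in $\Delta$ ways and $\Delta$ may be far larger than $k$. We therefore discard a part of the subgraph of norm $O(\sqrt\Delta)$, chosen so that what is left can be located in $G$ at a bounded entropy cost per edge. This pruning is in the spirit of the cores of \cite{HMS}. We combine it with a division into light and heavy edges, which goes back to Kahn and Szemer\'edi \cite{FKS}.

\subsection{Overview and notation}

Section \ref{sec:dep} proves \eqref{eq:goal}. Section \ref{sec:free} contains the block decomposition and the proofs of Theorem \ref{thm:main} and its corollaries. Section \ref{sec:ext} treats iterated lifts and two examples.

We write $a\lesssim b$ if $a\le Cb$ with $C$ universal, and $a\asymp b$ if also $b\lesssim a$. The value of $C$ may change between statements. Logarithms are natural unless a base is shown. The set $\{u\}\times[k]$ is the \emph{fiber} over $u$. We often use that $\rho(F)$ is the maximum of $2\sum_{uv\in F}x_ux_v$ over nonnegative unit vectors $x$.

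\section{Dimension-dependent estimates}\label{sec:dep}

In this section $G$ has $n\ge2$ vertices and degrees at most $\Delta$, and $m$ is an integer with $n\le k^m$. We set
\begin{equation}\label{eq:par}
M:=\sqrt\Delta+\rho_G(m),\qquad \ell:=\lceil\log k\rceil,\qquad p:=m\ell,
\end{equation}
so that $n\le e^p$. Our goal is the following bound.

\begin{thm}\label{thm:dep}
We have $\E\|X\|\lesssim M$, and $\Prob[\|X\|>CtM]\le k^{-tm}$ for all $t\in\mathbb N$.
\end{thm}

We first collect some elementary facts.

\begin{lem}\label{lem:basic}
Let $F,F'$ be graphs with degrees at most $\Delta$.
\begin{enumerate}
\item[(i)] We have $\rho(F\cup F')\le\rho(F)+\rho(F')$ and $\rho(F)\le\min(\Delta,\sqrt{2|F|})$. In particular, $\rho(F)\le\lceil|F|/s\rceil\rho_G(s)$ for $F\subseteq E$ and $s\in\mathbb N$.
\item[(ii)] If $F$ has an orientation with out-degrees at most $r$, then $\rho(F)\le2\sqrt{r\Delta}$.
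\item[(iii)] If a subgraph $\tilde F$ of a lift $\tilde G$ projects into $F\subseteq E$, then $\rho(\tilde F)\le\rho(F)$. In particular, $\rho_{\tilde G}\le\rho_G$.
\item[(iv)] Any $b$ distinct prescribed edges are all present in the random $k$-lift with probability at most $(e/k)^b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the triangle inequality, the row sum bound, and the Hilbert--Schmidt bound. In (ii) the adjacency matrix is $B+B^T$, where $B$ has row sums at most $r$ and column sums at most $\Delta$, so that $\|B\|\le\sqrt{r\Delta}$.

For (iii), let $x\ge0$ be a unit vector on $V\times[k]$, and let $y_u$ be its Euclidean norm on the fiber over $u$. Then $y$ is a unit vector. The edges over $uv$ form a matching, so Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\sum_{ab\text{ over }uv}x_ax_b\le y_uy_v.
\end{equation}
Summing over $uv\in F$ proves the claim.

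For (iv), by independence it suffices to consider one permutation. The probability is then either $0$ or $1/(k(k-1)\cdots(k-b+1))$. The geometric mean of the $b$ factors is at least $(k!)^{1/k}\ge k/e$.
\end{proof}

\subsection{Reduction to random signs}

For a graph $H$, let $Z(H)$ be the symmetric matrix obtained from its adjacency matrix by giving the edges independent uniform signs. We use the following result without proof.

\begin{thm}[Lata{\l}a {\cite[Corollary 1.3 and Remark 1.2]{Lat}}]\label{thm:lat}
If $H$ has $N\ge3$ vertices and degrees at most $\Delta$, then $\E\|Z(H)\|\lesssim\sqrt\Delta+\rho_H(\log N)$.
\end{thm}

We introduce the signs by the familiar device of random transpositions.

\begin{lem}\label{lem:sym}
$\E\|X\|\le8\,\E\|Z(\tilde G)\|$.
\end{lem}

\begin{proof}
Write $[B_{uv}]$ for the symmetric block matrix with blocks $B_{uv}$ for $uv\in E$, $u<v$, their transposes below the diagonal, and zeros elsewhere. Let $h=\lfloor k/2\rfloor$, and let $U$ be the $k\times h$ isometry with columns $(e_s-e_{h+s})/\sqrt2$, $s\le h$.

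Take uniform permutation matrices $Q_u$, $u\in V$, independent of each other and of the $P_{uv}$. Put $\Pi_u=Q_uUU^TQ_u^T$. The matrix $\E\Pi_u$ commutes with all permutations, annihilates the constants, and has trace $h$. Hence $\E\Pi_u=\frac h{k-1}(\mathrm{Id}-J/k)$, and
$$
\E_Q[\Pi_uP_{uv}\Pi_v]=\Big(\frac h{k-1}\Big)^2X.
$$
Given $(Q_u)$, the matrices $Q_u^TP_{uv}Q_v$ are independent and uniform. As $h/(k-1)\ge\frac12$, Jensen's inequality yields
$$
\E\|X\|\le4\,\E\big\|[\Pi_uP_{uv}\Pi_v]\big\|=4\,\E\big\|[U^TP_{uv}U]\big\|.
$$

If $D$ is a diagonal sign matrix, then $DU^T=U^TT$, where the permutation $T$ exchanges $s$ and $h+s$ whenever $D_{ss}=-1$. Thus $[U^TP_{uv}U]$ has the same law as $[D_{uv}U^TP_{uv}U]$, where the $D_{uv}$ are independent uniform diagonal sign matrices. Now $2U^TP_{uv}U$ is a signed sum of four $h\times h$ submatrices of $P_{uv}$, each distributed as the upper left corner $P'_{uv}$. Therefore $\E\|X\|\le8\,\E\|[D_{uv}P'_{uv}]\|$.

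Each row of $P'_{uv}$ has at most one nonzero entry, so distinct edges receive independent signs. It follows that $[D_{uv}P'_{uv}]$ is distributed as the principal submatrix of $Z(\tilde G)$ on $V\times[h]$.
\end{proof}

In view of these two results, the essential task is to prove the following.

\begin{prop}\label{prop:local}
$\E[\rho_{\tilde G}(p)^2]\lesssim M^2$.
\end{prop}

Lemma \ref{lem:basic} gives the deterministic bound $\rho_{\tilde G}(p)\le\ell M$. The point of the proposition is to remove the factor $\ell$.

\subsection{Small subgraphs of the base graph}

This subsection concerns $G$ alone. We begin by showing that $\rho_G$ grows at most like a square root. This can also be deduced from \cite[Proposition 1.4]{LS}, but a direct proof is short.

\begin{lem}\label{lem:sqrt}
If $F\subseteq E$ and $|F|\ge m$, then $\rho(F)\le2M\sqrt{|F|/m}$.
\end{lem}

\begin{proof}
Let $S$ contain each vertex independently with probability $\eta=\sqrt{m/|F|}$, and let $F_S$ consist of the edges of $F$ inside $S$. Then $\E|F_S|=m$, so $\E\rho(F_S)\le2\rho_G(m)$ by Lemma \ref{lem:basic}(i). Let $x\ge0$ be a unit vector attaining $\rho(F)$. Since a star in $G$ has norm at most $\sqrt\Delta$,
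$$
2\sum_{uv\in F_S}x_ux_v\le\rho(F_S)\sum_{v\in S}x_v^2
\le\sum_{v\in S}x_v^2\big(\sqrt\Delta+\rho(F_{S\setminus\{v\}})\big).
$$
The set $S\setminus\{v\}$ is independent of the event $\{v\in S\}$. Taking expectations gives $\eta^2\rho(F)\le\eta(\sqrt\Delta+2\rho_G(m))\le2\eta M$.
\end{proof}

Call $F\subseteq E$ \emph{dense} if its degrees $d_u$ satisfy $d_ud_v^3>\Delta$ and $d_vd_u^3>\Delta$ for every $uv\in F$. The connected components of a dense graph are dense. The next lemma shows that only dense graphs matter, and that they can occupy few sets of vertices.

\begin{lem}\label{lem:prune}
\leavevmode
\begin{enumerate}
\item[(i)] Every $F\subseteq E$ has a dense, possibly empty, subset $F'$ with $\rho(F\setminus F')\le5\sqrt\Delta$.
\item[(ii)] Let $\mathcal W$ be the family of vertex sets of nonempty connected dense subgraphs of $G$ with at most $p$ edges. Then $|\mathcal W|\le ne^{10p}$.
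\end{enumerate}
\end{lem}

\begin{proof}
(i) Delete edges that violate the condition one at a time, updating the degrees, until a dense graph $F'$ remains. When an edge is deleted, we may name its ends $u,v$ so that their degrees $i,j$ just before the deletion satisfy $ij^3\le\Delta$. For any vector $x$,
$$
2x_ux_v\le\frac{j^2}{\sqrt\Delta}\,x_u^2+\frac{\sqrt\Delta}{j^2}\,x_v^2
\le\frac{\Delta^{1/6}}{i^{2/3}}\,x_u^2+\frac{\sqrt\Delta}{j^2}\,x_v^2.
$$
Sum over the deleted edges. At a given vertex $w$, each value of the degree occurs at no more than one deletion. The total coefficient of $x_w^2$ is therefore at most
$$
\Delta^{1/6}\sum_{i\le\Delta}i^{-2/3}+\sqrt\Delta\sum_{j\ge1}j^{-2}\le5\sqrt\Delta.
$$

(ii) Let $F$ be connected and dense with $1\le|F|\le p$. Choose a rooted spanning tree of $F$, and list the children of each vertex in increasing order. Forgetting the labels leaves a rooted plane tree, which we call the shape. If $u$ has $c_u$ children, then
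$$
\binom\Delta{c_u}\le\frac{d_u^{c_u}}{c_u!}\Big(\frac\Delta{d_u}\Big)^{c_u}
\le e^{d_u}\prod_{v\text{ child of }u}d_v^3.
$$
Since $d_v\le e^{d_v}$ and $\sum_ud_u\le2p$, it follows that $\prod_u\binom\Delta{c_u}\le e^{8p}$.

This product depends only on the shape, and $G$ contains at most $n\prod_u\binom\Delta{c_u}$ rooted trees of a given shape. There are at most $4^p$ shapes with at most $p$ edges. Hence $|\mathcal W|\le n4^pe^{8p}\le ne^{10p}$.
\end{proof}

Together, the two lemmas confine the heavy edges of every relevant vector to one of a few small sets.

\begin{lem}\label{lem:cont}
There is a family $\mathcal B$ of at most $e^{16p}$ subsets of $E$, each of size at most $16m\ell^2$, with the following property. For every unit vector $y\ge0$ supported in some $W\in\mathcal W$, the set $\{uv\in E:y_uy_v\ge M/p\}$ is contained in a member of $\mathcal B$.
\end{lem}

\begin{proof}
Round the coordinates of $y$ up to multiples of $1/\sqrt{2p}$, and call the result $z$. As $|W|\le2p$, we have $\|z\|_2\le2$. The nonnegative integers $\sqrt{2p}\,z_u$, $u\in W$, therefore have sum at most $4p$. Thus at most $2^{6p}$ vectors $z$ arise for each $W$.

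Let $\mathcal B$ consist of the sets $B=\{uv\in E:z_uz_v\ge M/p\}$. It has the stated covering property, and $|\mathcal B|\le ne^{10p}2^{6p}\le e^{16p}$. If $|B|\ge m$, then Lemma \ref{lem:sqrt} gives
$$
2|B|M/p\le2\sum_{uv\in B}z_uz_v\le4\rho(B)\le8M\sqrt{|B|/m},
$$
so $|B|\le16p^2/m=16m\ell^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

As $\rho_{\tilde G}(p)\le\ell M$, we may assume that $k$ exceeds a large universal constant. Call a subgraph of $\tilde G$ \emph{exceptional} if
\begin{itemize}
\item it projects into a member of $\mathcal B$;
\item it has at most $\ell^2$ vertices in each fiber;
\item it has minimal degree at least $3$ and at least $136m$ edges.
\end{itemize}

\begin{lem}\label{lem:exc}
For large $k$, an exceptional subgraph exists with probability at most $1/k$.
\end{lem}

\begin{proof}
Fix $B\in\mathcal B$ and $j\ge136m$. We count the graphs $H$ on $V\times[k]$ with $j$ edges that project into $B$ and would be exceptional if they were present. Number the vertices of $H$ within each fiber in increasing order. This turns its edge set into a $j$-element subset of $B\times[\ell^2]\times[\ell^2]$, for which there are at most $(16em\ell^6/j)^j\le\ell^{6j}$ choices. The graph $H$ is determined by this subset together with the labels in $[k]$ of its vertices, and it has at most $2j/3$ vertices.

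By Lemma \ref{lem:basic}(iv), the expected number of these graphs in $\tilde G$ is at most
$$
\ell^{6j}k^{2j/3}(e/k)^j\le k^{-j/4}
$$
for large $k$. As $\ell\le2\log k$, we have $|\mathcal B|\le k^{32m}$. Summing over $B$ and $j$ bounds the probability by $k^{32m}\cdot2k^{-34m}\le1/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The event in Lemma \ref{lem:exc} contributes at most $\ell^2M^2/k\lesssim M^2$ to the expectation. Suppose then that there is no exceptional subgraph, and let $\tilde F$ be a subgraph of $\tilde G$ with at most $p$ edges. We show that $\rho(\tilde F)\lesssim M$.

Apply Lemma \ref{lem:prune}(i) to the projection $F$ of $\tilde F$. The part of $\tilde F$ over $F\setminus F'$ has norm at most $5\sqrt\Delta$ by Lemma \ref{lem:basic}(iii). The parts over distinct components of $F'$ are vertex-disjoint, so it suffices to bound each of them. We may thus assume that the vertices of $\tilde F$ lie in $W\times[k]$ for some $W\in\mathcal W$.

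Choose a unit vector $x\ge0$ supported in $W\times[k]$ with
\begin{equation}\label{eq:perron}
\rho(\tilde F)=2\sum_{ab\in\tilde F}x_ax_b,
\end{equation}
and let $y$ be its vector of fiber norms. Let $T$ consist of $m$ edges $uv\in E$ with the largest values of $y_uy_v$, or let $T=E$ if $|E|\le m$. Then $2\sum_{uv\in T}y_uy_v\le M$, and consequently $y_uy_v\le M/m$ for $uv\in E\setminus T$.

By \eqref{eq:cs}, the edges over $T$ contribute at most $M$ to \eqref{eq:perron}. As $|\tilde F|\le p$, the edges with $x_ax_b<M/p$ contribute at most $2M$. Let $H$ consist of the remaining edges of $\tilde F$. If $ab\in H$, with $a$ over $u$ and $b$ over $v$, then
$$
y_uy_v\ge x_ax_b\ge\frac Mp
\qquad\text{and}\qquad
\frac{x_a}{y_u}\ge\frac{x_ax_b}{y_uy_v}\ge\frac mp=\frac1\ell.
$$
The first inequality and Lemma \ref{lem:cont} show that $H$ projects into a member of $\mathcal B$. The second shows that $H$ has at most $\ell^2$ vertices in each fiber.

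Now repeatedly delete from $H$ a vertex of degree at most $2$, orienting its edges away from it. The deleted edges form a graph of norm at most $2\sqrt{2\Delta}$ by Lemma \ref{lem:basic}(ii). What remains is empty or has minimal degree at least $3$. It is not exceptional, so it has fewer than $136m$ edges, and its norm is at most $136\rho_G(m)$. Hence $H$ contributes at most $\rho(H)\lesssim M$ to \eqref{eq:perron}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dep}}\label{sec:copies}

Apply Lemma \ref{lem:sym}, and then Theorem \ref{thm:lat} conditionally on $\tilde G$. Since $\log(nk)\le2p$, Proposition \ref{prop:local} gives
$$
\E\|X\|\lesssim\sqrt\Delta+\E\rho_{\tilde G}(2p)\le\sqrt\Delta+2\,\E\rho_{\tilde G}(p)\lesssim M.
$$

For the tail bound, let $G'$ be the disjoint union of $N=k^{tm}$ copies of $G$. It has at most $k^{2tm}$ vertices, and $\rho_{G'}(2tm)=\rho_G(2tm)\le2t\rho_G(m)$. The bound just proved, applied to $G'$, shows that the maximum of $N$ independent copies of $\|X\|$ has mean at most $CtM/2$ for a universal $C$. By Markov's inequality,
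$$
\big(1-\Prob[\|X\|>CtM]\big)^N\ge\tfrac12,
$$
so $\Prob[\|X\|>CtM]\le(\log2)/N$. \qed

\section{Dimension-free estimates}\label{sec:free}

From now on $\Delta\ge1$ is the maximal degree of $G$. The upper bound in Theorem \ref{thm:main} follows by integrating the case $m=0$ of the next result.

\begin{thm}\label{thm:tail}
For all integers $m\ge0$ and $t\ge1$,
$$
\Prob\big[\|X\|>Ct\big(\sqrt\Delta+\Lambda_k(G)+\rho_G(m)\big)\big]\le2^{-t}k^{-tm}.
$$
\end{thm}

\subsection{The block decomposition}

The following is the construction of \cite[section 3.2]{LvHY}, carried out at the scales dictated by Theorem \ref{thm:dep}. As the degrees are bounded, no off-diagonal remainder appears. Put $m_j:=4^j\Delta$ for $j\ge0$.

\begin{lem}\label{lem:blocks}
There are finitely many subgraphs $H_j=(W_j,E_j)$, $j\ge0$, whose edge sets partition $E$, such that
\begin{enumerate}
\item[(i)] $W_i\cap W_j=\varnothing$ whenever $|i-j|\ge2$;
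\item[(ii)] $|W_j|\le k^{8m_j}$;
\item[(iii)] $\rho_{H_j}(8m_j)\le4\sqrt\Delta+32\Lambda_k(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_j=k^{m_j}$, so that $N_0\ge\Delta+1$ and $N_j=N_{j-1}^4$. Choose $I_j\subseteq V$ with $|I_j|\le N_j$ and $\rho_{G-I_j}(m_j)\le\Lambda_k(G)$, taking $I_j=V$ once $N_j\ge n$. Set $V_{-1}=\varnothing$, and let $V_j$ be the union of $V_{j-1}$, the set of neighbors of $V_{j-1}$, and $I_j$. Then $|V_j|\le N_j^2$. Indeed, this is clear for $j=0$, and inductively
$$
|V_j|\le(\Delta+1)N_{j-1}^2+N_j\le2N_j\le N_j^2.
$$

Let $E_j$ be the set of edges that meet $V_j$ but not $V_{j-1}$. Both ends of such an edge lie in $W_j:=V_{j+1}\setminus V_{j-1}$. Property (i) is immediate, and (ii) holds as $N_{j+1}^2=k^{8m_j}$.

For $j=0$, Lemma \ref{lem:basic}(i) gives $\rho_{H_0}(8\Delta)\le4\sqrt\Delta$. For $j\ge1$, the graph $H_j$ is contained in $G-I_{j-1}$, so $\rho_{H_j}(8m_j)\le32\rho_{H_j}(m_{j-1})\le32\Lambda_k(G)$.
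\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Write $X=\sum_jX^{(j)}$, where $X^{(j)}$ is the part of $X$ over $E_j$. The terms with $j$ even act on disjoint sets of coordinates, and so do the terms with $j$ odd. Hence
\begin{equation}\label{eq:max}
\|X\|\le2\max_j\|X^{(j)}\|.
\end{equation}
Each $X^{(j)}$ is the centered adjacency matrix of a random $k$-lift of $H_j$. Apply Theorem \ref{thm:dep} to each $H_j$ that has an edge, with $8m_j+m$ in place of $m$. Since $\rho_{H_j}(8m_j+m)\le\rho_{H_j}(8m_j)+\rho_G(m)$, we obtain
$$
\Prob\big[\|X^{(j)}\|>Ct\big(\sqrt\Delta+\Lambda_k(G)+\rho_G(m)\big)\big]\le2^{-8t4^j}k^{-tm}.
$$
A union bound over $j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Only the lower bound remains. A column of $X$ over a vertex of degree $\Delta$ has squared norm $\Delta(1-1/k)$. Thus we always have
\begin{equation}\label{eq:col}
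\|X\|\ge\sqrt{\Delta/2}.
\end{equation}

Suppose that $\Lambda:=\Lambda_k(G)>0$, and let $m$ attain the maximum in its definition. After the deletion of any $k^m$ or fewer vertices, there is still a subgraph with at most $m$ edges and norm at least $\Lambda$. Such a subgraph has at most $2m$ vertices, so we can greedily select $s\ge k^m/(2m)$ vertex-disjoint ones. Split the edge set of each into two nearly equal parts, and keep the part with larger norm. We obtain vertex-disjoint graphs $F_1,\ldots,F_s$ with $|F_i|\le\lceil m/2\rceil$ and $\rho(F_i)\ge\Lambda/2$.

Let $X'$ be the part of $X$ over $\bigcup_iF_i$. It is a conditional expectation of $X$, so $\E\|X\|\ge\E\|X'\|$. If all permutations on the edges of some $F_i$ fix the point $1$, then $X'$ has a principal submatrix equal to $1-1/k$ times the adjacency matrix of $F_i$. In that case $\|X'\|\ge\Lambda/4$. These $s$ events are independent, and their probabilities sum to at least
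$$
sk^{-\lceil m/2\rceil}\ge\frac{2^{\lfloor m/2\rfloor}}{2m}\ge\frac13.
$$
Hence $\E\|X\|\ge(1-e^{-1/3})\Lambda/4$. \qed

\subsection{Proof of Corollaries \ref{cor:ext} and \ref{cor:mom}}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
The terms with $k^m\ge n$ in the definition of $\Lambda_k(G)$ vanish. Therefore
\begin{equation}\label{eq:crude}
\Lambda_k(G)\le\rho_G(\log n/\log k)\le\min\big(\Delta,\sqrt{2\log n/\log k}\big),
\end{equation}
which gives the upper bound.

A star with $\Delta$ edges attains the order $\sqrt\Delta$. Let $\tau=\min(\Delta,\sqrt{\log n/\log k})$. We may assume that $\tau\ge4$, so that $n\ge2^{16}$. Put $r=\lfloor\tau/2\rfloor$, and let $G$ consist of $\lfloor n/r\rfloor$ disjoint copies of $K_r$ and some isolated vertices. For $m=r^2$ we have $k^m\le n^{1/4}<\lfloor n/r\rfloor$. Every set of at most $k^m$ vertices thus misses a copy of $K_r$, and $\Lambda_k(G)\ge r-1\gtrsim\tau$.
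\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mom}]
For the upper bound, apply Theorem \ref{thm:tail} with $m=\lceil q/\log k\rceil$. The probability there is at most $e^{-tq}$, and $\rho_G(m)\le\rho_G(q/\log k)+1$. Integrating the tail gives the claim.

For the lower bound, let $m=\lfloor q/\log k\rfloor$. By Theorem \ref{thm:main}, it suffices to show that $(\E\|X\|^q)^{1/q}\gtrsim\rho_G(m)$ when $m\ge1$. Let $F$ attain $\rho_G(m)$, and let the unit vector $x\ge0$ attain $\rho(F)$. With probability at least $k^{-m}$, all permutations on $F$ fix $1$. On this event,
$$
\langle x\otimes e_1,X(x\otimes e_1)\rangle=(1-1/k)\rho(F)+\zeta,
\qquad
\zeta:=2\sum_{uv\in E\setminus F}x_ux_v\big((P_{uv})_{11}-1/k\big).
$$
The variable $\zeta$ is independent of the event, is centered, and has variance at most $2/k\le1$. By Chebyshev's inequality and \eqref{eq:col}, we have $\rho_G(m)\le2\|X\|+4\le8\|X\|$ with probability at least $\frac34k^{-m}\ge\frac34e^{-q}$. The claim follows.
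\end{proof}

\section{Extensions and complements}\label{sec:ext}

\subsection{Iterated lifts}

To prove Theorem \ref{thm:tower}, we extend Theorem \ref{thm:dep} to the whole tower. Proposition \ref{prop:local} controls the low levels, because lifting never increases $\rho_G$. At high levels the graphs are locally sparse, whatever the base graph. Put
$$
K_j:=k_1\cdots k_j,\qquad s_j:=\lceil\log_2(nK_j)\rceil.
$$

\begin{lem}\label{lem:high}
There is a universal constant $C_0$ such that, whenever $K_j\ge C_0n^2e^\Delta$,
$$
\Prob\big[\rho_{G_j}(s_j)>4\sqrt\Delta\big]\le K_j^{-1/3}.
$$
\end{lem}

Call a connected graph with one more edge than vertices a \emph{bicycle}. It is known that the absence of small bicycles makes random signings well behaved \cite{MOP,Lat}. We rule out small bicycles by counting quotients, as is done for a single lift in \cite{LP}.

\begin{proof}
Write $K=K_j$, $s=s_j$, $r=\lceil\log_2s\rceil$ and $L=3r+2$.

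\emph{Step 1. If $G_j$ has no bicycle with at most $L$ edges, then $\rho_{G_j}(s)\le4\sqrt\Delta$.} Suppose that a subgraph with at most $s$ edges has minimal degree at least $4$, and take a breadth-first search tree in it. The subgraph has fewer than $2^r$ vertices, so some vertex $u$ of depth less than $r$ has at most one child. Then $u$ lies on two edges $uw,uw'$ outside the tree. Together with the tree paths from the root to $u,w,w'$, these form a bicycle with at most $L$ edges, a contradiction.

Every nonempty subgraph with at most $s$ edges therefore has a vertex of degree at most $3$. Deleting such vertices successively gives an orientation with out-degrees at most $3$, and Lemma \ref{lem:basic}(ii) applies.

\emph{Step 2. Counting bicycles.} Fix a bicycle $H$ with at most $L$ edges; there are at most $2^{L^2}$ up to isomorphism. An embedding $\varphi_j:H\to G_j$ projects to locally injective homomorphisms $\varphi_i:H\to G_i$, $0\le i\le j$. There are at most $n\Delta^L$ choices for $\varphi_0$.

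Let $\mathcal P_i$ be the partition of the vertices of $H$ into level sets of $\varphi_i$. These partitions become finer as $i$ grows, so they change at most $L$ times. The chain $(\mathcal P_i)$ is determined by the first level at which each pair of vertices is separated. There are thus at most $(j+1)^{L^2}$ chains.

Fix a chain that can occur. It determines the numbers $a_i$ of vertices and $b_i\le L$ of edges of the image $\varphi_i(H)$. A locally injective map of graphs is injective on fundamental groups \cite{Sta}, and the fundamental group of $H$ is free of rank two. That of $\varphi_i(H)$ is therefore not cyclic, which means that $b_i\ge a_i+1$.

Given $G_{i-1}$ and $\varphi_{i-1}$, there are at most $k_i^{a_i}$ candidates for $\varphi_i$ with partition $\mathcal P_i$. Each requires $b_i$ distinct edges to be present in $G_i$, which has probability at most $(e/k_i)^{b_i}$. If $\mathcal P_i=\mathcal P_{i-1}$, these edges lie over distinct edges of $G_{i-1}$, and the probability is $k_i^{-b_i}$. The expected number of extensions is thus at most $1/k_i$ when the partition does not change, and at most $e^L/k_i$ when it does.

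Multiplying these estimates, the expected number of bicycles in $G_j$ with at most $L$ edges is at most
$$
\big(2e(j+1)\big)^{L^2}\Delta^L\,n/K.
$$
We have $j\le\log_2K$, $\Delta\le\log K$, $n\le\sqrt K$ and $L\lesssim\log\log K$. The last display is therefore at most $K^{-1/2}\exp(C(\log\log K)^3)$, which is at most $K^{-1/3}$ if $C_0$ is large.
\end{proof}

\begin{prop}\label{prop:tower}
Let $k=k_1$ and $n\le k^m$, and let $M$ be as in \eqref{eq:par}. Then $\E Y\lesssim M$, and $\Prob[Y>CtM]\le k^{-tm}$ for all $t\in\mathbb N$.
\end{prop}

\begin{proof}
For $j\ge1$, put $M_j=\sqrt\Delta+\rho_{G_j}(s_j)$. The graph $G_j$ has at most $2^{s_j}\le k_{j+1}^{s_j}$ vertices, and $s_j\ge j$. Theorem \ref{thm:dep}, applied conditionally on $G_j$, gives $\Prob[\|X_{j+1}\|>CtM_j]\le2^{-tj}$. Hence $\xi:=\sup_{j\ge1}\|X_{j+1}\|/M_j$ satisfies $\E\xi^2\lesssim1$. By Cauchy--Schwarz,
$$
\E Y\le\E\|X_1\|+\E\Big[\xi\sup_jM_j\Big]\lesssim M+\Big(\E\sup_jM_j^2\Big)^{1/2}.
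$$

If $K_j<C_0n^2e^\Delta$, then $s_j\lesssim p+\Delta$, and Lemma \ref{lem:basic} gives
$$
\rho_{G_j}(s_j)\le\rho_{G_1}(s_j)\lesssim\rho_{G_1}(p)+\sqrt\Delta.
$$
For the other levels we use Lemma \ref{lem:high}. As $K_{j+1}\ge2K_j$, they all satisfy $M_j\le5\sqrt\Delta$ outside an event of probability $O(e^{-\Delta/3})$. On that event we still have $M_j\le2\Delta$. Proposition \ref{prop:local} now yields
$$
\E\sup_jM_j^2\lesssim\E[\rho_{G_1}(p)^2]+\Delta+\Delta^2e^{-\Delta/3}\lesssim M^2.
$$

This proves $\E Y\lesssim M$. For a disjoint union of copies of $G$, the variable $Y$ is the maximum of independent copies. The tail bound therefore follows as in section \ref{sec:copies}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
The lower bound follows from Theorem \ref{thm:main}, as $Y\ge\|X_1\|$. For the upper bound, take the graphs $H_j$ of Lemma \ref{lem:blocks} with $k=k_1$. The part of the tower over $H_j$ is a random tower over $H_j$; denote its supremum by $Y^{(j)}$. The argument for \eqref{eq:max} applies at every level, so $Y\le2\max_jY^{(j)}$. Using Proposition \ref{prop:tower} in place of Theorem \ref{thm:dep}, the same union bound proves Theorem \ref{thm:tail} with $Y$ in place of $\|X\|$. Both assertions follow.
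\end{proof}

\subsection{Examples}

We close with two cases in which $\Lambda_k(G)$ is easy to estimate.

\begin{example}[Vertex-transitive graphs]
If $G$ is vertex-transitive, then
$$
\E\|X\|\asymp\sqrt\Delta+\rho_G(\log n/\log k).
$$
The upper bound follows from \eqref{eq:crude}. For the lower bound, put $m=\lfloor\log n/(2\log k)\rfloor$. We may assume that $n>16$ and $m\ge1$, as otherwise the second term is bounded. Let $F$ attain $\rho_G(m)$, and let $|I|\le k^m\le\sqrt n$. The image of $F$ under a uniformly random automorphism meets $I$ with probability at most $2m|I|/n<1$. Hence $\Lambda_k(G)\ge\rho_G(m)\ge\frac14\rho_G(\log n/\log k)$.
\end{example}

\begin{example}[Expanders]
Let $G$ be $d$-regular, with second largest eigenvalue at most $\lambda$, where $\lambda\ge0$. Then for every sequence $(k_j)$,
$$
\E Y\lesssim\sqrt d+\lambda.
$$
We argue as in \cite[section 2]{Lat}. If $d\ge\log_2n$, the claim follows from \eqref{eq:crude}. Otherwise, splitting a vector into its constant part and the orthogonal part shows that $\rho_G(m)\le\lambda+2md/n$. Thus $\Lambda_{k_1}(G)\le\lambda+2(\log_2n)^2/n\le\lambda+3$. This extends the bound of \cite{ACKM} for a single $2$-lift to lifts of every order and to towers of any height.
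\end{example}

\end{document}
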